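\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{ex}}

\title{Monochromatic Decompositions of Graphs\\ of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-tuple of graphs $\mathcal H=(H_1,\dots,H_k)$, let $\phi_k(n,\mathcal H)$ be the least $\phi$ such that the edges of every $k$-edge-coloured graph of order $n$ can be partitioned into at most $\phi$ parts, each a single edge or a copy of some $H_i$ in colour $i$. When all the $H_i$ are cliques, Liu, Pikhurko and Sousa proved for sufficiently large $n$ that $\phi_k(n,\mathcal H)$ is the Tur\'an number $t_{R-1}(n)$, where $R$ is the Ramsey number of $\mathcal H$. We prove this for every $n$ and characterise the cases of equality. In particular, a conjecture of Liu and Sousa holds in full. We also find $\phi_k(n,\mathcal H)$ asymptotically for every tuple $\mathcal H$, and characterise the tuples of non-bipartite graphs for which it equals a Tur\'an number for all large $n$. These include all tuples of cliques and odd cycles.
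\end{abstract}

\section{Introduction}\label{intro}

We consider finite simple graphs, and write $v(G)$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$. The \emph{Tur\'an graph} $T_q(n)$ is the complete $q$-partite graph of order $n$ whose class sizes differ by at most one. Its size $t_q(n)$ satisfies
\begin{equation}\label{eq:turan}
t_q(n)-t_q(n-1)=n-1-\Big\lfloor\frac{n-1}{q}\Big\rfloor=n-\Big\lceil\frac nq\Big\rceil .
\end{equation}

Let $\phi(n,H)$ be the least $\phi$ such that the edge set of every graph of order $n$ splits into at most $\phi$ single edges and copies of $H$. Graphs with no copy of $H$ show that $\phi(n,H)$ is at least the Tur\'an function $\ex(n,H)$. Erd\H os, Goodman and P\'osa~\cite{EGP66} proved that equality holds for $H=K_3$, and Bollob\'as~\cite{BB76} did so for all larger cliques. Both results are valid for every $n$. For an arbitrary non-bipartite $H$, Pikhurko and Sousa~\cite{PS07} showed that $\phi(n,H)=\ex(n,H)+o(n^2)$, and conjectured that the error term vanishes for large $n$. \"Ozkahya and Person~\cite{OP12} confirmed this when $H$ is \emph{edge-critical}, that is, when deleting some edge lowers $\chi(H)$. Allen, B\"ottcher and Person~\cite{ABP14} improved the error term in general.

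Our subject is the coloured version of this problem. Fix a tuple $\mathcal H=(H_1,\dots,H_k)$ of non-empty graphs without isolated vertices. A \emph{coloured graph} is a graph together with a colouring of its edges by $1,\dots,k$. We call a subgraph \emph{admissible} if, for some $i$, it is a copy of $H_i$ with all its edges of colour $i$. A \emph{monochromatic $\mathcal H$-decomposition} of a coloured graph $G$ partitions $E(G)$ into single edges and admissible subgraphs. We write $\phi(G)$ for the least number of parts in such a decomposition, and $\phi_k(n,\mathcal H)$ for the maximum of $\phi(G)$ over coloured graphs of order $n$. If every $H_i$ equals $H$, we write $\phi_k(n,H)$.

For $3\le r_1\le\dots\le r_k$ and $\mathcal C=(K_{r_1},\dots,K_{r_k})$, the \emph{Ramsey number} $R(r_1,\dots,r_k)$ is the least $R$ such that every coloured $K_R$ has an admissible subgraph. It is denoted by $R_k(r)$ when all the $r_i$ equal $r$. Liu and Sousa~\cite{LS14} proved that $\phi_k(n,K_r)=t_{R_k(r)-1}(n)$ for large $n$, provided that $r\ge4$ or $k\le 3$. In the remaining case they obtained an asymptotic result and proposed the following.

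\begin{conj}\label{LSconj}\textup{\cite{LS14}}
If $k\ge4$ and $n\ge R_k(3)$, then $\phi_k(n,K_3)=t_{R_k(3)-1}(n)$.
\end{conj}

The strongest earlier result that we know of is due to Liu, Pikhurko and Sousa.

\begin{thm}\label{LPSthm}\textup{\cite{LPS15}}
Let $k\ge2$, $\mathcal C=(K_{r_1},\dots,K_{r_k})$ and $R=R(r_1,\dots,r_k)$. If $n$ is sufficiently large in terms of $\mathcal C$, then $\phi_k(n,\mathcal C)=t_{R-1}(n)$, and $T_{R-1}(n)$ is the only extremal graph.
\end{thm}

Their proof depends on the regularity lemma, through a theorem of Haxell and R\"odl~\cite{HR01}, and so it applies only to very large $n$. We remove the restriction on $n$ altogether.

To describe the cases of equality, start with $T_{R-1}(n)$ and choose some disjoint pairs of classes, possibly none, such that each pair has sizes $2,2$ or $2,3$. Call the union of a chosen pair a \emph{block}, and add all the missing edges inside each block. A coloured graph is \emph{Tur\'an-like} if it arises in this way and its admissible subgraphs are precisely the triangles that lie in blocks. Our main result is the following.

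\begin{thm}\label{main}
Let $k\ge1$, $3\le r_1\le\dots\le r_k$, $\mathcal C=(K_{r_1},\dots,K_{r_k})$ and $R=R(r_1,\dots,r_k)$. Then, for every $n\ge1$,
\[
\phi_k(n,\mathcal C)=t_{R-1}(n).
\]

Moreover, a coloured graph $G$ of order $n$ satisfies $\phi(G)=t_{R-1}(n)$ if and only if it is Tur\'an-like.
\end{thm}

The lower bound is the construction of \cite{LS14,LPS15}. Colour $K_{R-1}$ with no admissible subgraph, and blow this colouring up to $T_{R-1}(n)$. There is still no admissible subgraph, so $t_{R-1}(n)$ parts are needed. More generally, every Tur\'an-like graph needs exactly $t_{R-1}(n)$ parts. Indeed, a block of order $4$ or $5$ adds two or four edges, a largest family of edge-disjoint triangles in it has one or two members, respectively, and each triangle saves two parts. The rest of Theorem~\ref{main} is proved in Section~\ref{cliques}.

\begin{cor}\label{unique}
Conjecture~\ref{LSconj} is true. Furthermore, in Theorem~\ref{main}:
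\begin{enumerate}
\item[(a)] $T_{R-1}(n)$ is the only extremal graph if $r_1\ge4$, or $n\le R$, or $n\ge3(R-1)$;
\item[(b)] $T_{R-1}(n)$ is the only extremal graph for every $n$ if and only if $K_{R+1}$ has no colouring whose admissible subgraphs are exactly the four triangles of one $K_4$.
\end{enumerate}
\end{cor}

The colouring in (b) exists for $k=1$ and $r_1=3$, so blocks cannot be omitted from Theorem~\ref{main}. We rule it out for some small tuples at the end of Section~\ref{cliques}, but we do not know whether it ever exists for $k\ge2$.

Next, we drop the other hypothesis of Theorem~\ref{LPSthm}, that the $H_i$ are cliques. Suppose that no $H_i$ is bipartite. A coloured complete graph is \emph{hom-free} if, for each $i$, there is no homomorphism from $H_i$ to the graph of its colour-$i$ edges. Let $p=p(\mathcal H)$ be the largest order of a hom-free complete graph. Then $2\le p<\infty$, and $p=R-1$ for cliques. The parameter $p+1$ is the chromatic Ramsey number of Burr, Erd\H os and Lov\'asz~\cite{BEL76}. Blowing up a hom-free $K_p$ shows that
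\begin{equation}\label{eq:lower}
\phi_k(n,\mathcal H)\ge t_p(n).
\end{equation}

Let $K_p(a)=T_p(pa)$, and for $a\ge 2$ let $K_p^+(a)$ be this graph with one extra edge. We call $\mathcal H$ \emph{critical} if, for some $a$, every colouring of $K_p^+(a)$ has an admissible subgraph. For $k=1$, this says that $H_1$ is edge-critical.

\begin{thm}\label{general}
Let $\mathcal H$ be a $k$-tuple of non-bipartite graphs, and let $p=p(\mathcal H)$.
\begin{enumerate}
\item[(a)] $\phi_k(n,\mathcal H)=t_p(n)+o(n^2)$.
\item[(b)] If $\mathcal H$ is critical and $n$ is sufficiently large, then $\phi_k(n,\mathcal H)=t_p(n)$, and the only extremal graph is $T_p(n)$, coloured with no admissible subgraph. If $\mathcal H$ is not critical, then $\phi_k(n,\mathcal H)>t_p(n)$ for all $n>p$.
\item[(c)] If each $H_i$ is a clique or an odd cycle, then $\mathcal H$ is critical.
\end{enumerate}
\end{thm}

Theorem~\ref{general} contains Theorem~\ref{LPSthm}, as well as the results of \cite{PS07} and \cite{OP12} quoted above. For a new example, recall that $K_N$ is a union of $k$ bipartite graphs exactly when $N\le 2^k$. Hence $\phi_k(n,C_\ell)=t_{2^k}(n)$ for every odd $\ell>2^k$ and all large $n$. We prove Theorem~\ref{general} in Section~\ref{graphs}, which ends with the asymptotic value of $\phi_k(n,\mathcal H)$ for tuples that have a bipartite member.

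\section{Proof of Theorem \ref{main}}\label{cliques}

A \emph{packing} in a coloured graph $G$ is a family of edge-disjoint admissible subgraphs, and its \emph{saving} is the sum of $e(F)-1$ over its members $F$. Thus $e(G)-\phi(G)$ is the largest saving of a packing. In this section $\mathcal C$ is fixed and $q=R-1$.

As in the uncoloured case \cite{EGP66,BB76}, we cover the edges at one vertex and apply induction. The difficulty with colours is that the admissible clique inside a $K_R$ through a vertex may avoid that vertex. We therefore select the vertex by a greedy partition, and not by its degree. The argument in the next lemma is the classical one that bounds the chromatic number of a hypergraph in terms of its largest star; see \cite{L68} and \cite[Chapter 4]{Berge}.

\begin{lm}\label{lm:vertex}
Let $G$ be a coloured graph of order $n\ge1$, and let $s=\lfloor (n-1)/q\rfloor$. There are a vertex $v$ and pairwise disjoint sets $A_1,\dots,A_s\subseteq V(G)\setminus\{v\}$ such that, for each $j$, either $A_j$ consists of one non-neighbour of $v$, or $A_j\cup\{v\}$ spans an admissible clique.
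\end{lm}

\begin{proof}
Call a vertex set \emph{good} if it spans a complete graph with no admissible subgraph. Single vertices are good, and good sets have at most $q$ elements. Partition $V(G)$ into non-empty sets $S_1,\dots,S_t$, where $S_j$ is a maximal good subset of $V(G)\setminus(S_1\cup\dots\cup S_{j-1})$. Then $t\ge\lceil n/q\rceil=s+1$.

Take $v\in S_t$. For $j\le s$, the set $S_j$ is good and $S_j\cup\{v\}$ is not. So $S_j\cup\{v\}$ contains a non-edge or an admissible clique, and this must contain $v$. Let $A_j\subseteq S_j$ consist of its other vertices.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We use induction on $n$. If $n\le q$, then $t_q(n)=\binom n2$ and the bound is trivial. Let $n>q$ and apply Lemma~\ref{lm:vertex} to $G$. Let $F_1,\dots,F_m$ be the admissible cliques that it provides, where $0\le m\le s$. Any two of them meet only in $v$, and $v$ has at least $s-m$ non-neighbours.

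Obtain $G'$ from $G$ by deleting $v$ and all edges of $F_1,\dots,F_m$. A decomposition of $G'$ extends to one of $G$ by adding the $F_j$ and the remaining single edges at $v$. By induction and (\ref{eq:turan}),
\begin{equation}\label{eq:main}
\begin{split}
\phi(G)&\le\phi(G')+\deg(v)-\sum_{j=1}^m\big(v(F_j)-2\big)\\
&\le t_q(n-1)+(n-1-s+m)-m=t_q(n),
\end{split}
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of the characterisation in Theorem \ref{main}]
Let $\phi(G)=t_q(n)$. We show by induction on $n$ that $G$ is Tur\'an-like. If $n\le q$, then $G$ is complete and has no admissible subgraph, and we are done.

Let $n>q$, and keep the notation above. Equality holds throughout (\ref{eq:main}). Hence $G'$ is Tur\'an-like, $v$ has exactly $s-m$ non-neighbours, and each $F_j$ is a triangle. The edges $F_j-v$ form a matching $M$. The $q$ classes of $G'$ have sizes $s$ or $s+1$, where $s\ge1$. Below, blocks and classes are those of $G'$, and a class is \emph{free} if it lies in no block.

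The triangles $F_1,\dots,F_m$, together with a maximum triangle packing of each block, form a packing of $G$ with the largest possible saving. This has two consequences.

First, a maximum triangle packing of $K_4$ or $K_5$ can be chosen to avoid any prescribed edge. Therefore:
\begin{itemize}
\item[$(*)$] $G$ has no $m+1$ edge-disjoint admissible triangles that together use at most one edge of each block.
\end{itemize}

Second, $G$ has no admissible clique of order at least $4$. Such a clique would differ in colour from every admissible triangle, so it could be added to the packing. Thus every $K_{q+1}$ in $G$ contains an admissible triangle.

A \emph{transversal} is a set consisting of one vertex of each free class and two vertices of each block. It spans a $K_q$ in $G'$ with no admissible triangle.

Suppose that $m=0$. By $(*)$, no admissible triangle contains $v$, so the neighbourhood of $v$ contains no transversal. Hence the $s$ non-neighbours of $v$ include a whole free class, or at least three vertices of a block. The latter is impossible, since a block contains a class of size $2$, which forces $s\le2$. So the non-neighbours of $v$ form a free class of size $s$. Adding $v$ to this class shows that $G$ is Tur\'an-like.

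Now suppose that $m\ge1$. Each edge of $M$ is a non-edge of $G'$, and so lies in a free class. For $ab\in M$, let $Z(ab)$ be the set of vertices $z\ne v$ such that $abz$ is an admissible triangle of $G$. For such $z$, the edges $az$ and $bz$ belong to $G'$, as $M$ is a matching, and they lie in no block.

\begin{clm}\label{clm:Z}
If $ab\in M$ and $|Z(ab)|\le2$, then $Z(ab)$ contains a free class.
\end{clm}

Otherwise we can choose, outside $Z(ab)$, two vertices of each block and one vertex of each free class other than that of $a$ and $b$. Together with $a$ and $b$, they span a $K_{q+1}$ in $G$ with no admissible triangle. This contradiction proves the claim.

\begin{clm}\label{clm:xy}
Let $vxy$ be an admissible triangle with $xy\in E(G')$. Up to exchanging $x$ and $y$, one of the following holds.
\begin{enumerate}
\item[(i)] $s=1$, $M=\{xx'\}$, the sets $\{x,x'\}$ and $\{y\}$ are free classes, and $Z(xx')=\{y\}$.
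\item[(ii)] $s=2$, $M=\{xx',yy'\}$, the sets $\{x,x'\}$ and $\{y,y'\}$ are free classes, $Z(xx')=\{y,y'\}$ and $Z(yy')=\{x,x'\}$.
\end{enumerate}
\end{clm}

If $M$ covers neither $x$ nor $y$, then $F_1,\dots,F_m$ and $vxy$ contradict $(*)$.

Suppose that $xx'\in M$ and that $y$ is not covered by $M$. If there is $z\in Z(xx')\setminus\{y\}$, then replacing $vxx'$ by $vxy$ and $xx'z$ in the family $F_1,\dots,F_m$ contradicts $(*)$. So by Claim~\ref{clm:Z}, $Z(xx')=\{y\}$ and this set is a free class. Then $s=m=1$, the class of $x$ has at most two vertices, and (i) holds.

Finally, suppose that $xx',yy'\in M$. These edges are distinct, as $xy\notin M$. So $s\ge m\ge2$, and by Claim~\ref{clm:Z} each of $Z(xx')$ and $Z(yy')$ has at least two elements. If there is $z\in Z(xx')\setminus\{y,y'\}$, choose $w\in Z(yy')\setminus\{x\}$. Any two of the triangles $vxy$, $xx'z$ and $yy'w$ share at most one vertex, and using them in place of $vxx'$ and $vyy'$ contradicts $(*)$. Thus $Z(xx')=\{y,y'\}$, and by symmetry $Z(yy')=\{x,x'\}$. By Claim~\ref{clm:Z}, these sets are free classes and $s=m=2$. So (ii) holds, and Claim~\ref{clm:xy} is proved.

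\medskip
Since $v$ has fewer than $s$ non-neighbours, it has a neighbour in every class. Its neighbourhood therefore contains a transversal, so a triangle $vxy$ as in Claim~\ref{clm:xy} exists. In both cases of the claim $m=s$, so $v$ is adjacent to all other vertices. The set
\[
B=\{v\}\cup V(M)\cup\bigcup_{e\in M}Z(e)
\]
spans a complete graph, and consists of $v$ and two free classes. Add $v$ to the class of $y$, which has size $s$. We obtain the classes of $T_q(n)$, and $B$ is the union of two of them, of sizes $2,2$ or $2,3$.

An admissible triangle of $G$ that is not in $G'$ contains $v$ or an edge of $M$. By Claim~\ref{clm:xy} and the definition of $B$, it lies in $B$. Conversely, any three vertices of $B$, together with the $q-2$ vertices of a transversal that lie outside $B$, span a $K_{q+1}$. Its admissible triangle can only be the chosen triple. Hence $G$ is Tur\'an-like, with $B$ as one further block.
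\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
Conjecture~\ref{LSconj} is a special case of Theorem~\ref{main}. A block requires $r_1=3$, two classes of size at least $2$, and a class of size exactly $2$. Hence it requires $q+2\le n\le 3q-1$, which gives (a).

A coloured $K_{R+1}$ as in (b) is Tur\'an-like with one block, so it is extremal. Conversely, suppose that some Tur\'an-like graph has a block. Take four vertices of that block and one vertex from each of the $q-2$ classes outside it. They span such a $K_{R+1}$.
\end{proof}

\noindent\textbf{Remark.} If $(r_1,\dots,r_k)$ is $(3,3)$, $(3,4)$, $(3,5)$ or $(3,3,3)$, so that $R=6,9,14$ or $17$, then the Tur\'an graph is the only extremal graph for every $n$. Indeed, suppose that $K_{R+1}$ is coloured as in Corollary~\ref{unique}(b). Let $A$ be the $K_4$, say of colour $1$, and let $Q$ be the set of the other $R-3$ vertices. Each vertex of $Q$ sends at most one edge of colour $1$ to $A$. In the first two cases $Q$ contains a $K_{r_2-1}$ of colour $2$, and some vertex of $A$ extends it to a $K_{r_2}$ of that colour. In the third case some vertex of $A$ sends at least $9=R(3,4)$ edges of colour $2$ to $Q$. In the fourth, some vertex of $A$ sends at least $6=R(3,3)$ edges to $Q$ in a single colour other than $1$. Each case yields an admissible clique that is not contained in $A$.

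\section{Proof of Theorem \ref{general}}\label{graphs}

In this section $\mathcal H$ is a fixed tuple of non-bipartite graphs, $p=p(\mathcal H)$, $h=\max_i e(H_i)$ and $\ell=\max_i v(H_i)$. We begin with the three results that we shall quote.

Let $\nu_H(G)$ be the maximum number of edge-disjoint copies of $H$ in $G$. A \emph{fractional $H$-cover} of $G$ is a map $f:E(G)\to[0,1]$ whose values sum to at least $1$ on every copy of $H$. Let $\tau_H^*(G)$ be the minimum of $\sum_e f(e)$ over such maps. By LP duality this is the fractional packing number, so the theorem of Haxell and R\"odl reads as follows.

\begin{thm}\label{HRthm}\textup{\cite{HR01}}
For fixed $H$, all graphs $G$ of order $n$ satisfy $\tau_H^*(G)\le\nu_H(G)+o(n^2)$.
\end{thm}

\begin{thm}\label{Ethm}\textup{\cite{E64}}
Fix $N,\ell\ge2$ and $c>0$. If $n$ is large, then every $N$-uniform hypergraph with $n$ vertices and at least $cn^N$ edges contains a complete $N$-partite $N$-uniform hypergraph with classes of size $\ell$.
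\end{thm}

\begin{thm}[Stability Theorem \cite{E67,S68}]\label{ESthm}
Fix a graph $L$ with $\chi(L)=p+1\ge3$. An $L$-free graph with $n$ vertices and at least $t_p(n)-o(n^2)$ edges can be made $p$-partite by deleting $o(n^2)$ edges.
\end{thm}

Our first lemma is a weighted counterpart of the induction in Section~\ref{cliques}. The greedy partition is replaced by a partition of minimum weight, a device of Lov\'asz~\cite{L66}.

\begin{lm}\label{lm:weighted}
Let $\omega$ assign non-negative weights to the pairs of an $N$-set. Suppose that every $(p+1)$-subset $S$ has an element $x$ with $\sum_{y\in S\setminus\{x\}}\omega(xy)\ge1$. Then the total weight is at least $\binom N2-t_p(N)$.
\end{lm}

\begin{proof}
This is trivial for $N\le p$. Let $N>p$ and $s=\lfloor(N-1)/p\rfloor$. Partition the set into $s$ parts, empty parts being allowed, so that the total weight inside the parts is minimum. Some part has at least $p+1$ elements, so some $x$ sends weight at least $1$ to its own part. By minimality, $x$ sends weight at least $1$ to every part, and hence at least $s$ in all. Delete $x$, and apply induction and (\ref{eq:turan}).
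\end{proof}

Put $\beta_i=r/2$ if $H_i=K_r$, and $\beta_i=e(H_i)-3/2$ otherwise. In both cases $0<\beta_i\le e(H_i)-3/2$. For one colour and $H_1=K_r$, the next lemma is due to Balogh and Wigal~\cite{BW25}, and for $r=3$ to Kr\'al', Lidick\'y, Martins and Pehova~\cite{KLMP19}. As in those papers and in \cite{LPS15}, we pass to the fractional problem, which we then treat by a different method.

\begin{lm}\label{lm:packing}
Let $G$ be a coloured graph of order $n$, and let $G_i$ be the spanning subgraph formed by its edges of colour $i$. Then
\[
\sum_{i=1}^k\beta_i\,\nu_{H_i}(G_i)\ge e(G)-t_p(n)-o(n^2).
\]
\end{lm}

\begin{proof}
Fix an integer $N>p$, and let $n$ be large in terms of $N$ and $\mathcal H$. Let $f_i$ be a minimum fractional $H_i$-cover of $G_i$. Give each non-edge of $G$ weight $1$. Give each edge $e$ of colour $i$ the weight $\beta_if_i(e)$, rounded up to a multiple of $1/N$. All weights are at most $h$. Their mean $\mu$ over all pairs satisfies
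\begin{equation}\label{eq:mu}
\Big(\mu-\frac1N\Big)\binom n2\le\binom n2-e(G)+\sum_{i=1}^k\beta_i\,\tau^*_{H_i}(G_i).
\end{equation}

Label each pair by its weight and its colour, treating `non-edge' as one more colour. The number of labels is bounded independently of $n$. By Markov's inequality, a proportion at least $1/(hN+1)$ of the $N$-subsets of $V(G)$ have mean weight at most $\mu+1/N$. Hence there is a labelling $P$ of the pairs of $\{1,\dots,N\}$, of mean weight at most $\mu+1/N$, that is induced by $\Omega(n^N)$ ordered tuples $(x_1,\dots,x_N)$ of distinct vertices.

A random choice gives a partition $V(G)=U_1\cup\dots\cup U_N$ such that $\Omega(n^N)$ of these tuples lie in $U_1\times\dots\times U_N$. Applying Theorem~\ref{Ethm} to the latter tuples, we find $\ell$-sets $W_j\subseteq U_j$ such that, for $j\ne j'$, all pairs between $W_j$ and $W_{j'}$ have the label $P(jj')$.

We claim that the weights $\omega$ of $P$ satisfy the hypothesis of Lemma~\ref{lm:weighted}. If not, there are a $(p+1)$-set $S$ and $\theta<1$ such that every element of $S$ sends weight at most $\theta$ to the rest of $S$. In particular, $S$ contains no non-edge. By the definition of $p$, there is a homomorphism $\psi$ from some $H_i$ to the colour-$i$ pairs of $S$. Using the sets $W_j$, we can lift $\psi$ to a copy of $H_i$ in $G_i$. Since $f_i$ is a fractional cover,
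\begin{equation}\label{eq:cover}
\sum_{xy\in E(H_i)}\omega\big(\psi(x)\psi(y)\big)\ge\beta_i.
\end{equation}

If $H_i=K_r$, then $\psi$ is injective, and the left-hand side of (\ref{eq:cover}) is at most $r\theta/2<\beta_i$. Otherwise, we use the fact that the image of $H_i$ is not bipartite, and so contains a cycle, of length $g\ge3$, say. Choose one preimage of each edge of this cycle. These $g$ edges contribute at most $g\theta/2$, and every other edge contributes at most $\theta$. The left-hand side of (\ref{eq:cover}) is then at most $\theta(e(H_i)-g/2)<\beta_i$. This contradiction proves the claim.

By Lemma~\ref{lm:weighted} and the bound $t_p(N)\le(1-1/p)N^2/2$, we have
\[
\mu+\frac1N\ge1-\frac{t_p(N)}{\binom N2}\ge\frac1p-\frac2N .
\]
Now (\ref{eq:mu}) gives
\[
\sum_{i=1}^k\beta_i\,\tau^*_{H_i}(G_i)\ge e(G)-\Big(1-\frac1p+\frac4N\Big)\binom n2 .
\]
As $N$ can be arbitrarily large, the lemma follows from Theorem~\ref{HRthm}.
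\end{proof}

Since $e(H_i)-1\ge\beta_i+1/2$, Lemma~\ref{lm:packing} implies that
\begin{equation}\label{eq:gap}
\begin{split}
\phi(G)&=e(G)-\sum_{i=1}^k\big(e(H_i)-1\big)\nu_{H_i}(G_i)\\
&\le t_p(n)-\frac12\sum_{i=1}^k\nu_{H_i}(G_i)+o(n^2).
\end{split}
\end{equation}

To get an exact result from (\ref{eq:gap}), we follow the stability scheme that \"Ozkahya and Person~\cite{OP12} used for one colour.

\begin{lm}\label{lm:exact}
If $\mathcal H$ is critical, then there is $n_1$ such that every coloured graph $G$ of order $n\ge n_1$ with $\phi(G)\ge t_p(n)$ and $\delta(G)\ge n-\lceil n/p\rceil$ is a colouring of $T_p(n)$.
\end{lm}

\begin{proof}
Fix $a$ such that every colouring of $L=K_p^+(a)$ has an admissible subgraph. Suppose that there are counterexamples $G$ with $n\to\infty$. By (\ref{eq:gap}), a maximal packing in $G$ has $o(n^2)$ edges. Deleting them leaves an $L$-free graph with at least $t_p(n)-o(n^2)$ edges, because $e(G)\ge\phi(G)\ge t_p(n)$.

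Take a partition $V_1\cup\dots\cup V_p$ of $V(G)$ that minimises the number $I$ of \emph{inner} edges, that is, edges of $G$ inside the classes. By Theorem~\ref{ESthm}, $I=o(n^2)$. Since $e(G)\ge t_p(n)$, it follows that $|V_j|=n/p+o(n)$ for all $j$, and that only $o(n^2)$ pairs between different classes are non-edges. Also $I>0$, since otherwise $G$ is $T_p(n)$. As $e(G)\le t_p(n)+I$, a packing with saving greater than $I$ will give a contradiction.

Let $\eta=1/(8p(h+2))$. Write $d_x$ for the number of inner edges at a vertex $x$, and let $X=\{x\mid d_x\ge\eta n\}$. Then $|X|=o(n)$. By the choice of the partition, every $x$ has at least $d_x$ neighbours in each class. By the minimum degree condition, a vertex outside $X$ has at most $\eta n+o(n)$ non-neighbours outside its own class.

We build the packing one member at a time, and call an edge \emph{used} once it lies in a chosen member. There will be at most $I+n|X|=o(n^2)$ members. Hence the following holds throughout.
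\begin{itemize}
\item[$(\dagger)$] If $U_j\subseteq V_j$ and $|U_j|\ge\eta n/h$ for all $j$, then there is a $K_p(a)$ of unused edges with its $j$th class in $U_j$ for each $j$.
\end{itemize}
Indeed, if we take a random $a$-subset of each $U_j$, then the expected number of missing or used pairs between these subsets is $o(1)$.

\emph{First stage.} For each inner edge $uw$ disjoint from $X$ in turn, we choose one member, as follows. Call a vertex \emph{heavy} if it currently meets at least $\eta n$ used edges. There are $o(n)$ heavy vertices. We look for a copy of $L$ in $G-X$ that consists of $uw$ and unused edges between different classes, and has no heavy vertex other than possibly $u$ and $w$. We then add an admissible subgraph of this copy to the packing.

Under this rule, every vertex meets at most $\eta n+h+h\eta n$ used edges. Indeed, once it is heavy, it takes part only as an end of one of its fewer than $\eta n$ inner edges. So in each class not containing $uw$, at least
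\[
\frac np-2(h+2)\eta n-o(n)\ge\frac n{2p}
\]
vertices lie outside $X$, are not heavy, and are joined to both $u$ and $w$ by unused edges. The class containing $uw$ has at least $n/(2p)$ vertices outside $X\cup\{u,w\}$ that are not heavy. Apply $(\dagger)$ to these $p$ sets, and replace two vertices of the resulting $K_p(a)$ in the class of $uw$ by $u$ and $w$. This gives the required copy of $L$. Note that $uw$ itself has not been used before.

\emph{Second stage.} For each $x\in X$ in turn, we choose members that avoid $X\setminus\{x\}$, until their total saving exceeds $d_x$. No edge at $x$ has been used when its turn begins. At each step, let $U_j$ be the set of vertices of $V_j\setminus X$ that are joined to $x$ by unused edges. If $(\dagger)$ applies to these sets, then $x$ joined to the resulting $K_p(a)$ contains $L$. We add an admissible subgraph $F$ of this join to the packing.

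At most $e(F)-2$ edges of $F$ join $x$ to any one class $V_j$. Otherwise $F$ would be a star with leaves in $V_j$, together with at most one further edge, which does not lie inside $V_j$; such a graph is bipartite. Now $e(F)-2\le\frac{h-2}{h-1}(e(F)-1)$. So as long as the saving obtained in the turn of $x$ is at most $d_x$, we have
\[
|U_j|\ge d_x-\frac{h-2}{h-1}\,d_x-|X|\ge\frac{\eta n}{h-1}-o(n)\ge\frac{\eta n}h
\]
for every $j$. Thus $(\dagger)$ applies, and the turn is completed in at most $n$ steps.

If $I_0$ inner edges are disjoint from $X$, then $0<I\le I_0+\sum_{x\in X}d_x$. Our packing has saving at least $2I_0+\sum_{x\in X}(d_x+1)>I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Part (a) follows from (\ref{eq:lower}) and (\ref{eq:gap}).

(b) Suppose that $\mathcal H$ is not critical and $n>p$. The graph $T_p(n)$ with one extra edge is a subgraph of $K_p^+(n)$, so it has a colouring with no admissible subgraph. Hence $\phi_k(n,\mathcal H)>t_p(n)$.

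Now let $\mathcal H$ be critical, let $n>n_1+\binom{n_1}2$, and let $G$ be a coloured graph of order $n$ with $\phi(G)\ge t_p(n)$. Starting from $G$, repeatedly delete a vertex of degree less than $j-\lceil j/p\rceil$, where $j$ is the order of the current graph $J$. By (\ref{eq:turan}), each deletion increases $\phi(J)-t_p(j)$ by at least $1$. This quantity is at most $\binom{n_1}2$ when $j=n_1$, so the process stops at some $j>n_1$. By Lemma~\ref{lm:exact}, the final graph $J$ is $T_p(j)$, and so $\phi(J)\le t_p(j)$. Thus no vertex was deleted. Hence $G$ is $T_p(n)$, $\phi(G)=t_p(n)$, and $G$ has no admissible subgraph. Together with (\ref{eq:lower}), this proves (b).

(c) Consider a coloured $K_p^+(a)$ with classes $V_1,\dots,V_p$ and extra edge $uw$ in $V_1$. Let $a$ be large. The pigeonhole principle and repeated use of the bipartite Ramsey theorem give $\ell$-sets $W_j\subseteq V_j\setminus\{u,w\}$ such that any two of them are joined in a single colour, and each of $u,w$ is joined to each of $W_2,\dots,W_p$ in a single colour. Pick $y_j\in W_j$, and let $K$ be the complete graph on $y_1,\dots,y_p$. We may assume that $K$ is hom-free, since otherwise the sets $W_j$ span an admissible subgraph.

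The complete graph on $u,w,y_2,\dots,y_p$ has order $p+1$, so some $H_i$ has a homomorphism to its colour-$i$ edges. If $H_i$ is a clique, then its image is admissible. If $H_i$ is an odd cycle of length $g$, then the image contains an odd cycle $C$ of length at most $g$, which passes through some $y_j$ with $j\ge2$.

Some edge $y_jy_{j'}$ of $K$ has colour $i$. Otherwise we could duplicate $y_j$ in $K$ and join the two copies in colour $i$, obtaining a hom-free $K_{p+1}$. (A similar duplication argument is used in \cite{LPS19}.) Replace $y_j$ in $C$ by a path with $g-e(C)$ edges that alternates between $W_j$ and $W_{j'}\setminus\{y_{j'}\}$ and has both ends in $W_j$. The result is a cycle of length $g$ in colour $i$.
\end{proof}

\noindent\textbf{Remark.} Suppose now that $\mathcal H$ has bipartite members, and let $b$ be the least number of edges in one of them. Define $p$ from the non-bipartite members of $\mathcal H$, with $p=1$ if there are none. Then
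\[
\phi_k(n,\mathcal H)=\frac1b\binom n2+\Big(1-\frac1b\Big)t_p(n)+o(n^2).
\]
For the lower bound, blow up a hom-free $K_p$ to $T_p(n)$, and give all other pairs the colour of a bipartite member with $b$ edges. For the upper bound, let $G'\subseteq G$ consist of the edges whose colours belong to non-bipartite members. Since $\ex(n,H)=o(n^2)$ for bipartite $H$ \cite{KST54}, greedy packing covers all but $o(n^2)$ of the other edges by parts with at least $b$ edges. As $e(G')\ge\phi(G')$, we get
\[
\phi(G)\le\phi(G')+\frac1b\Big(\binom n2-\phi(G')\Big)+o(n^2),
\]
and Theorem~\ref{general}(a), applied to $G'$, gives the formula.

\end{document}
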